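\documentclass[12pt,oneside]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enotez}
\let\footnote=\endnote
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[]{How stable can a ranking be: spoilers, Borda and minimax}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When athletes are disqualified or candidates withdraw, those who remain may change places. Arrow's theorem says that this cannot be prevented. We ask how rare it can be made, and by which rule. Suppose $m$ athletes finish $n$ races in uniformly random order and $j\le m/2$ of them are removed at random. First, we show that among all anonymous and neutral rules that do not mostly produce ties, the least probability that a given pair changes order is, up to absolute constants, $\min\{\sqrt j,\,j/\sqrt L\}/m$, where $L=\min\{n,\ln m\}$. Second, when $j\ll L$ no scoring rule attains this order, but a simple head-to-head rule does, and so does minimax if there are enough races. Finally, when $1\ll L\ll j\ll m$ we find the exact constant: the least probability, among rules whose ties are rare, is asymptotic to $\sqrt j/(\pi m)$. The Borda count attains it, and every rule that attains it agrees with Borda, or with its inverse, on almost all pairs.
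\end{abstract}

\maketitle

\section{Introduction}

A season of biathlon, golf or motor racing produces one finishing order per race, and the organiser must turn these into a single table. But the list of competitors is never quite final. Athletes are disqualified, sometimes years later, and candidates drop out of elections. The table is then recomputed, and two competitors who had nothing to do with the affair may find that they have changed places.

No reasonable rule avoids this altogether. That leaves the organiser with two questions: how often must it happen, and under which rule does it happen least? In this paper we answer both for uniformly random results. The comparison covers every rule that treats athletes and races symmetrically and is not dominated by ties, however complicated it may be.

In Section~\ref{sec:lower} we prove a lower bound on the frequency of reversals, which has the right order for every number of races, athletes and withdrawals (up to half the field). In Section~\ref{sec:best} we find the rules that meet it. The answer takes both sides in the old dispute between Borda and Condorcet. A few spoilers are best resisted by comparing head-to-head records. Against many spoilers, Borda is asymptotically the best of all rules, and essentially the only one.

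\section{A spoiler paradox}

Kondratev, Ianovski and Nesterov (2024) recount how the doping ban of the tenth-placed biathlete reversed the top two places of the 2014/15 Women's Pursuit, four years after the season had ended. Three athletes and five races are enough to see the mechanism. Let three races end $abc$ and two end $bca$. With the Borda scores $2,1,0$, athlete $b$ leads $a$ by seven points to six. Strike out $c$, who came last overall, and $a$ leads by three to two.

Other rules could have coped. No rival beat $a$ more than twice, while $a$ beat $b$ three times. If we judge athletes by their worst head-to-head record, then $a$ leads with or without $c$. Of course this rule has bad profiles of its own, so examples will not settle the matter. We have to count.

\subsection*{Measuring the impossibility}

A rule under which the order of two athletes never depends on third parties must be null, a dictatorship or an inverse dictatorship, provided that it is neutral (Arrow, 1950; Wilson, 1972). Under a scoring rule, one deletion can invert the entire table (Fishburn, 1981). Kondratev et al.\ respond by asking for independence only of athletes who come first, or last, in every race, and this leads them to the geometric scoring rules. In their note~3 they point to another road, which is to seek the rule that is independent most often.

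What is known along that road concerns particular rules. Gehrlein, Gopinath, Lagarias and Fishburn (1982) show that in a large random electorate Borda is the \emph{scoring rule} most likely to keep its winner when a loser is deleted. Dougherty and Heckelman (2020) compare familiar rules by simulation. Sana, Brous, Wells and Duchin (2025) score a rule by the swaps that deleting one candidate causes in its ranking, which is essentially our measure with $j=1$, and find that Borda most often does best among five rules in Scottish elections.

Results that cover all rules run in the other direction. They impose independence and bound the probability of a cycle (Kalai, 2002; Mossel, 2012; Keller, 2012).\footnote{Friedgut, Kalai, Keller and Nisan (2011) deduce from these results that a non-trivial choice among three alternatives depends noticeably on the irrelevant one. The last step of our Theorem~\ref{thm:lower} is Kalai's argument, adapted to ties. Our task is to get to that step from the deletion of a few athletes out of many, while losing only a constant factor.} An organiser cannot publish a cyclic table, so we insist on a ranking and bound the failure of independence.

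\section{The least rate of reversals}\label{sec:lower}

\begin{definition}
A \textbf{profile} on a finite set of athletes consists of $n$ strict orders, one for each race. A \textbf{ranking rule} assigns a weak order to every profile. It is \textbf{neutral} if renaming the athletes renames the result, and \textbf{anonymous} if reordering the races does not change the result. It is \textbf{positional} if, for each number of athletes, the comparison of two athletes depends only on their own positions in the races.
\end{definition}

Every scoring rule is positional, even when further scoring rules are used to break ties. This includes the geometric rules, the medal count and \textbf{Borda}, which awards one point for each rival beaten in each race.

We assume \textbf{impartial culture}: the $n$ races are independent, uniformly random orders of $m$ athletes. Throughout, $n\ge2$, $m\ge4$ and $1\le j\le m/2$.

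\begin{definition}
Fix a neutral rule and two athletes $a,b$. The \textbf{verdict} $f$ is $1$, $0$ or $-1$ as $a$ is ranked above, level with or below $b$. Let $f^J$ be the verdict after a uniformly random set $J$ of $j$ other athletes is deleted from every race. The \textbf{reversal rate} and the \textbf{tie rate} are
\[
\rho=\PP(f\ne f^J),\qquad \tau=\PP(f=0).
\]
Let $x_i=1$ if $a$ beats $b$ in race $i$, and $x_i=-1$ otherwise. The \textbf{distance from triviality} is
\[
\varepsilon=\min\Big\{\PP(f\ne0),\ \min_i\PP(f\ne x_i),\ \min_i\PP(f\ne -x_i)\Big\}.
\]
\end{definition}

Thus $\rho$ is the expected share of surviving pairs whose comparison changes, and $\varepsilon$ is the distance to the rules that Arrow's condition allows. An anonymous rule is as far from $x_1$ as from $x_2$, and these differ half of the time, so it has $\varepsilon\ge\min\{1-\tau,1/4\}$. We write
\[
L=\min\{n,\ln m\},\qquad r=\frac1m\min\Big\{\sqrt j,\ \frac{j}{\sqrt L}\Big\}.
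\]

To see where $r$ comes from, imagine that every finish reflects a hidden level of performance. A rule that ignores these levels is left with the signs $x_i$, and Arrow's theorem catches it. A rule that uses them can only read them off the other athletes, each of whom supplies one noisy reading. If it averages the readings, deleting $j$ of them moves the estimate by about $\sqrt j/m$. If it uses only the most extreme reading, that reading is lost with probability about $j/m$, and the next one lies about $1/\sqrt L$ away. Our first theorem says that no method does better than these two. All proofs are in Appendix~\ref{app:proofs}.

\begin{theorem}\label{thm:lower}
There is an absolute constant $c>0$ such that every neutral ranking rule satisfies $\rho\ge c\,\varepsilon\, r$.
\end{theorem}

For instance, under every anonymous and neutral rule with $\tau\le1/2$, one disqualification changes the comparison of at least a constant times $m/\sqrt{\ln m}$ pairs on average.

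The second method is not available to a positional rule. Such a rule knows how many rivals beat $a$ in each race, but not whether they were the same rivals.

\begin{theorem}\label{thm:positional}
There is an absolute constant $c>0$ such that every neutral positional rule satisfies $\rho\ge c\,\varepsilon\sqrt j/m$.
\end{theorem}

\section{The stablest rules}\label{sec:best}

\subsection*{$j\ll L$: Head-to-head rules and the lone spoiler}

Let $w(c,a)$ be the number of races in which $c$ beats $a$.

\begin{definition}
\textbf{Minimax} (Simpson, 1969; Kramer, 1977) ranks athletes by $\max_{c\ne a}w(c,a)$, lowest first. Given a threshold $t>n/2$, we say that $c$ \textbf{routs} $a$ if $w(c,a)\ge t$. The \textbf{supermajority rule} ranks athletes by the number of rivals who rout them, lowest first. The threshold stays the same after a deletion.
\end{definition}

The supermajority rule is Copeland's idea with a higher bar. Both rules are anonymous and neutral, and under both a better finish never hurts an athlete. They are stable because most rivals have no effect on a given athlete's score.

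\begin{theorem}\label{thm:upper}
There are absolute constants $\kappa,L_0,C>0$ such that for $L\ge L_0$ the supermajority rule with threshold $\lceil n/2+\kappa\sqrt{nL}\rceil$ satisfies
\[
\rho\le \frac{Cj}{m\sqrt L},\qquad \tau\le\frac{C}{\sqrt L}.
\]
If in addition $n\ge100\ln m$, then minimax satisfies the same bounds.
\end{theorem}

Together with Theorem~\ref{thm:positional}, this shows that the optimality found by Gehrlein et al.\ has no analogue for rankings once we leave the scoring rules. Against a single spoiler, every choice of scores that is far from trivial loses to the supermajority rule by a factor of order at least $\sqrt L$.

\subsection*{$j\gg L$: The Borda rule and mass withdrawals}

When many athletes leave, their effects on a Borda score largely cancel.

\begin{proposition}\label{prop:borda}
Borda satisfies $\tau\le1/m$ and $\rho\le C\sqrt j/m$ for an absolute constant $C$. If $n\to\infty$ and $j/m\to0$, then $\rho\le(1/\pi+o(1))\sqrt j/m$.
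\end{proposition}

Take $L_0$ large enough that $C/\sqrt{L_0}\le1/2$ in Theorem~\ref{thm:upper}. Using Borda when $j\ge L$ or $L<L_0$, and the supermajority rule otherwise, we match Theorem~\ref{thm:lower} everywhere.

\begin{corollary}\label{cor:rate}
For all $n,m,j$, the least reversal rate of an anonymous and neutral rule with $\tau\le1/2$ lies between $cr$ and $Cr$, where $c,C>0$ are absolute constants.
\end{corollary}

Once $j$ is well past $L$, we can identify both the constant and the rule.\footnote{The model for this statement is the Majority is Stablest theorem of Mossel, O'Donnell and Oleszkiewicz (2010), which also rests on Gaussian isoperimetry. Heilman (2022) conjectures that Borda is stablest under a different perturbation, the corruption of ballots with a fixed set of candidates. Our theorem has no bearing on that conjecture.} The reason is geometric. In the limit, the verdict cuts a Gaussian space into halves, and the reversal rate is at least a weighted area of the cut. A flat cut has the least area, and the direction of the Borda lead is the only one with the least weight.

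\begin{theorem}\label{thm:stablest}
Let $n\to\infty$, $j/L\to\infty$ and $j/m\to0$. Every sequence of anonymous and neutral rules with $\tau\to0$ satisfies
\[
\rho\ge\Big(\frac1\pi-o(1)\Big)\frac{\sqrt j}{m}.
\]
If moreover $\rho m/\sqrt j\to1/\pi$, as it does for Borda, then
\[
\min\{\PP(f\ne f_{\rm Borda}),\ \PP(f\ne -f_{\rm Borda})\}\to0.
\]
\end{theorem}

No assumption is made about the relative sizes of $n$ and $m$, or about monotonicity, consistency or the use of scores. The inverse of Borda has to appear, since turning the table upside down does not alter the reversal rate.

\section{Conclusion}

Arrow's condition is usually either imposed or abandoned. Treating it as a quantity to be optimised, we have found that:
\begin{itemize}
\item The least rate of reversals has order $\min\{\sqrt j,j/\sqrt L\}/m$, uniformly in the numbers of races, athletes and withdrawals (Corollary~\ref{cor:rate}).
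\item Against few spoilers, head-to-head rules attain this order and positional rules cannot (Theorems~\ref{thm:positional} and~\ref{thm:upper}).
\item Against many spoilers, stability alone singles out Borda and its inverse among all anonymous and neutral rules with rare ties (Theorem~\ref{thm:stablest}).
\end{itemize}

\subsection*{Future directions}

We have the exact constant only for $1\ll L\ll j\ll m$. Is minimax exactly optimal against one spoiler? Is Borda exactly optimal when a fixed share of the field leaves? The first question matters in practice, because $\sqrt{\ln m}$ grows slowly and our constants do not say how large a field must be before minimax overtakes Borda.

We have also counted all pairs equally and assumed that all athletes are equally strong. It would be good to know the stablest way to pick a champion or a podium, and how the answer changes when abilities differ.

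\printendnotes

\appendix

\section{Proofs}\label{app:proofs}

Below, $C$ and $c$ are positive constants that may change from line to line. They are absolute unless a subscript says otherwise. We write $\cl_s(y)=\max\{-s,\min\{y,s\}\}$, and $\|\cdot\|$ is the $L^2$ norm unless stated otherwise.

\subsection*{Deletions and test functions}

We begin with a statement about independent variables. Part (i) is a form of the inequality of Efron and Stein (1981), and part (iii) uses a variant of the classical Riesz product.

\begin{claim}\label{cl:test}
Let $(X_t)$ be finitely many independent variables. Let $J$ be an independent random set of indices with $\PP(t\in J)=\theta$ and $\PP(S\subseteq J)\le\theta^{|S|}$ for all $t,S$. Let $f$ be a function of $(X_t)$, and $f^J$ a function of $J$ and $(X_t)_{t\notin J}$, both with values in $[-1,1]$. Put $p=\EE|f-f^J|$.
\begin{enumerate}
\item[(i)] $\theta\Var f\le2p$.
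\item[(ii)] For each nonempty $S$, let $h_S$ be a function of $(X_t)_{t\in S}$ with mean zero in each variable. Let $H_J=\sum_{\emptyset\ne S\subseteq J}h_S$, and let $H_J^{=k}$ collect the terms with $|S|=k$. Then
\[
\theta\Big|\sum_t\EE fh_{\{t\}}\Big|\le p\sup|H_J|+\Big(\sum_{k\ge2}\theta^k\|H_J^{=k}\|^2\Big)^{1/2}.
\]
\item[(iii)] Suppose $\Var f\ge\eta^2$. If $\psi_t(X_t)$ are centred, $|\psi_t|\le1/2$, and $\sum_{t\in J}\EE\psi_t^2\le1$ for every possible $J$, then $\theta|\sum_t\EE f\psi_t|\le C_\eta p$.
\end{enumerate}
\end{claim}

\begin{proof}
(i) Let $f=\sum_Sf_S$ be the orthogonal (Hoeffding) decomposition. Given $J$, the function $f^J$ is orthogonal to each $f_S$ with $S\cap J\neq\emptyset$. Hence
\[
2p\ge\EE(f-f^J)^2\ge\sum_S\PP(S\cap J\ne\emptyset)\|f_S\|^2\ge\theta\Var f.
\]

(ii) Since $\EE f^JH_J=0$, we have $|\EE fH_J|\le p\sup|H_J|$. Also $\EE fH_J=\sum_S\pi_S\EE fh_S$, where $\pi_S=\PP(S\subseteq J)$. The $h_S$ are orthogonal, and $\sum_{|S|=k}\pi_S^2\|h_S\|^2\le\theta^k\|H_J^{=k}\|^2$. Apply the Cauchy--Schwarz inequality to the terms with $|S|\ge2$.

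(iii) Put $a_t=\EE\sqrt{1-\psi_t^2}\ge1-\EE\psi_t^2$ and $\zeta_t=\sqrt{1-\psi_t^2}/a_t+\mathrm i\psi_t$. Then $\EE\zeta_t=1$ and $|\zeta_t|\le1/a_t\le\exp(2\EE\psi_t^2)$. Take $h_S=\operatorname{Im}\prod_{t\in S}(\zeta_t-1)$. We get $h_{\{t\}}=\psi_t$ and $H_J=\operatorname{Im}\prod_{t\in J}\zeta_t$, so $|H_J|\le e^2$. The bound in (ii) is at most $e^2(p+\theta)$, and $\theta\le2p/\eta^2$ by (i).
\end{proof}

\subsection*{Hidden performances}

Give each athlete an independent uniform performance in $[0,1]$ in each race, with higher performances finishing first. This generates impartial culture. Let $u,v\in[0,1]^n$ be the performances of $a,b$, and let $X_1,\dots,X_N$ be those of the other $N=m-2$ athletes. Put $\theta=j/N$ and
\[
g(u,v)=\EE[f\mid u,v],\qquad p(u,v)=\EE\big[|f-f^J|\,\big|\,u,v\big],\qquad\text{so that }\EE p\le2\rho.
\]
We will apply Claim~\ref{cl:test} conditionally on $(u,v)$.

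The points $u_i,v_i$ cut $[0,1]$ into three \emph{gaps}. Once we know $x$ and the gap containing each $X_{ci}$, the law of the profile does not depend on $(u,v)$. So on each region where $x$ is constant, $g$ is a linear combination of products of gap lengths, with one factor for each pair $(c,i)$.

A \emph{direction} at $(u,v)$ is a tuple $\gamma=(\gamma_i)$ of functions on $[0,1]$, each with integral zero and constant on the gaps of its race. It moves $u_i$ and $v_i$ with velocities $\int_0^{u_i}\gamma_i$ and $\int_0^{v_i}\gamma_i$. The value of $\gamma_i$ on a gap is then the logarithmic derivative of that gap's length. Differentiating the products, as in the Margulis--Russo formula, gives the derivative of $g$ in direction $\gamma$:
\begin{equation}\label{eq:russo}
D_\gamma g=\Lambda(G),\quad\text{where } G(X)=\sum_i\gamma_i(X_i),\quad \Lambda(\psi)=\sum_{c=1}^N\Cov(f,\psi(X_c)\mid u,v).
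\end{equation}
We use two norms, $\|\gamma\|^2=\sum_i\int\gamma_i^2=\EE G^2$ and $[\gamma]^2=\sum_i\sup\gamma_i^2$.

\begin{claim}\label{cl:grad}
Fix $\eta>0$. At every $(u,v)$ where $g$ is at distance at least $\eta$ from $\{-1,0,1\}$, the following hold.
\begin{enumerate}
\item[(a)] If $[\gamma]\le1$, then $|D_\gamma g|\le C_\eta\,p/r$.
\item[(b)] If $[\gamma]\le1$ and the rule is positional, then $|D_\gamma g|\le C_\eta\,pm/\sqrt j$.
\item[(c)] Fix $K$, and let $j/L\to\infty$ and $j/m\to0$. If $\|\gamma\|\le1$ and $[\gamma]\le K$, then $|D_\gamma g|\le(\sqrt{\pi/2}+o(1))\,pm/\sqrt j$, uniformly in the rule, $(u,v)$ and $\gamma$.
\end{enumerate}
\end{claim}

\begin{proof}
The conditional variance of $f$ is at least $\eta^2$, so $\theta\le C_\eta p$. Centring and rescaling in Claim~\ref{cl:test}(iii) gives, for every bounded $\psi$,
\begin{equation}\label{eq:lambda}
|\Lambda(\psi)|\le C_\eta\frac p\theta\max\big\{\sup|\psi|,\ \sqrt j\,\|\psi\|\big\}.
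\end{equation}
If $[\gamma]\le K$, then $|G|\le K\sqrt n$, and $\PP(|G|>s)\le2e^{-s^2/2K^2}$ by Hoeffding's inequality. Let $\hat G=\cl_{2K\sqrt L}(G)$. Either $\hat G=G$ or $L=\ln m$, and in both cases
\begin{equation}\label{eq:tail}
|\Lambda(G-\hat G)|\le2N\,\EE|G-\hat G|\le CK.
\end{equation}

\textbf{Part (a).} Take $K=1$, and write $\hat G$ as the sum of the slices $\cl_{(k+1)\sqrt j}(\hat G)-\cl_{k\sqrt j}(\hat G)$, $k\ge0$. At most $1+2\sqrt{L/j}$ of them are nonzero. Each is bounded by $\sqrt j$ and has norm at most $1$. By \eqref{eq:lambda} and \eqref{eq:tail}, $|\Lambda(G)|\le C_\eta(\sqrt j+\sqrt L)p/\theta\le C_\eta p/r$.

\textbf{Part (b).} Given $(u,v)$, a positional verdict depends only on how many athletes fall in each gap of each race. The joint law of these counts before and after the deletion is unchanged if we delete an independent random set of $j$ athletes from each race. So Claim~\ref{cl:test}(iii) applies to the $nN$ variables $X_{ci}$, with $\psi_{ci}=\gamma_i(X_{ci})/(2\sqrt j)$. It gives $|\Lambda(G)|\le C_\eta\sqrt j\,p/\theta$.

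\textbf{Part (c).} Let $G_0=\hat G-\EE\hat G$. It has variance $\sigma^2\le1$, its moments are bounded in terms of $K$, and $\sup|G_0|=o(\sqrt j)$. Fix $\delta>0$ and let $H(y)=2\Phi(y/\delta)-1$, where $\Phi$ is the standard normal distribution function. For $\ell=0,1,2$ put
\[
H_\ell(y)=\EE H\Big(y+j^{-1/2}\sum_{c=1}^{j-\ell}G_0(X_c)\Big).
\]
The function $H$ is odd and has bounded derivatives of all orders. So the central limit theorem gives, uniformly,
\[
H_0(0)=o(1),\qquad H_2''(0)=o(1),\qquad H_1'(0)=\sqrt{\frac{2}{\pi(\sigma^2+\delta^2)}}+o(1).
\]
Apply Claim~\ref{cl:test}(ii) to the Hoeffding decomposition of $H_J=H(j^{-1/2}\sum_{c\in J}G_0(X_c))-H_0(0)$, for which $\sup|H_J|\le1+o(1)$.

Up to a constant, the first-order term is $H_1(G_0/\sqrt j)$. By Taylor's formula it equals $H_1'(0)G_0/\sqrt j+\psi$ plus a constant, with $|\psi|\le C_\delta G_0^2/j$. By \eqref{eq:lambda}, $\theta\Lambda(\psi)=o(p)$.

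The second-order term is a projection of $H_2((G_0(X_1)+G_0(X_2))/\sqrt j)$. By Taylor's formula its norm is at most $|H_2''(0)|/j+O(j^{-3/2})$, so $\|H_J^{=2}\|=o(1)$. The last term in Claim~\ref{cl:test}(ii) is therefore $o(\theta)+O(\theta^{3/2})=o(p)$.

We conclude that $\theta H_1'(0)|\Lambda(G_0)|/\sqrt j\le(1+o(1))p$. The error \eqref{eq:tail} is $o(\sqrt j\,p/\theta)$. Since $\sigma\le1$ and $\delta$ is arbitrary, (c) follows.
\end{proof}

To use the claim at every point, we flatten $g$ near the integers. For $\eta\le1/20$, take an odd, continuously differentiable $\chi:[-1,1]\to[-1,1]$ that equals the nearest integer within distance $\eta$ of $\{-1,0,1\}$ and has $0\le\chi'\le1+5\eta$. Put $\tilde g=\chi(g)$. The bounds of Claim~\ref{cl:grad}, multiplied by $1+5\eta$, hold for $\tilde g$ almost everywhere. Since $\chi(f)=f$, Claim~\ref{cl:test}(i) gives
\begin{equation}\label{eq:close}
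\|f-\tilde g\|^2\le4\,\EE\Var(f\mid u,v)\le16\rho m/j.
\end{equation}

We need two further facts.

\emph{A Poincar\'e inequality.} Bobkov and Houdr\'e (1997) prove that the Cheeger constant of a power of a probability measure is at least $1/(2\sqrt6)$ times that of the measure. Apply this to the logistic distribution and change variables. For $u$ uniform on a box $I=\prod_i(l_i,l_i')$ and $h$ Lipschitz, we obtain
\begin{equation}\label{eq:poincare}
\EE|h-\EE h|\le C\,\EE|\nabla_Ih|,\qquad|\nabla_Ih|^2=\sum_i\Big(\omega_i\frac{\partial h}{\partial u_i}\Big)^2,\qquad\omega_i=\frac{(u_i-l_i)(l_i'-u_i)}{l_i'-l_i}.
\end{equation}
Suppose that no interval $(l_i,l_i')$ contains $v_i$. Then $|\nabla_I\tilde g|=D_\gamma\tilde g$ for a direction that fixes $v$ and moves each $u_i$ with velocity $b_i\omega_i$, where $\sum b_i^2=1$. Since $\omega_i$ is at most the length of either gap next to $u_i$, and $\omega_i\le(l_i'-l_i)/4$, this direction satisfies
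\begin{equation}\label{eq:box}
[\gamma]\le1,\qquad\|\gamma\|^2\le\max_i(l_i'-l_i)/2.
\end{equation}

\emph{Maximal correlation.} Write $\Pi_0,\Pi_1,\Pi_2$ for conditional expectation given $x$, $(u,x)$ and $(v,x)$. Given $u_i<v_i$, we have $\EE[u_i^k\mid v_i]=v_i^k/(k+1)$ and $\EE[(1-v_i)^k\mid u_i]=(1-u_i)^k/(k+1)$. The composition of these two operators is triangular on polynomials, with eigenvalues $(k+1)^{-2}$. So the maximal correlation of $u_i$ and $v_i$ given $x_i$ is $1/2$. Maximal correlation does not grow under independent products (Witsenhausen, 1975), hence
\begin{equation}\label{eq:corr}
\|\Pi_1\Pi_2h-\Pi_0h\|\le\tfrac12\|h-\Pi_0h\|,
\end{equation}
and the same holds with $\Pi_1$ and $\Pi_2$ exchanged.

\subsection*{The lower bounds}

\begin{proof}[Proof of Theorems~\ref{thm:lower} and~\ref{thm:positional}]
Let $\delta=\rho/r$ for Theorem~\ref{thm:lower} and $\delta=\rho m/\sqrt j$ for Theorem~\ref{thm:positional}. We must show that $\varepsilon\le C\delta$. Fix $\eta=1/20$.

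\textbf{Step one:} The verdict is close to a function of $x$.

Given $(v,x)$, the vector $u$ is uniform on a box. By \eqref{eq:poincare}, \eqref{eq:box} and Claim~\ref{cl:grad}(a) or (b), $\EE|\tilde g-\Pi_2\tilde g|\le C\delta$. Since $|\tilde g|\le1$, also $\|\tilde g-\Pi_2\tilde g\|^2\le C\delta$, and symmetrically for $\Pi_1$. By \eqref{eq:corr} and the triangle inequality,
\[
\|\tilde g-\Pi_0\tilde g\|\le2\|\tilde g-\Pi_1\tilde g\|+2\|\tilde g-\Pi_2\tilde g\|.
\]
With \eqref{eq:close}, this yields $\|f-\EE[f\mid x]\|^2\le C\delta$. Let $h(x)$ be $\EE[f\mid x]$ rounded to the nearest integer, with halves rounded to zero. Then $\PP(f\ne h(x))\le C\delta$. By neutrality $h$ is odd, and the same $h$ serves for every pair of athletes.

\textbf{Step two:} That function is close to trivial.

Take a third athlete $c$, and index verdicts by pairs. In a weak order, $f_{ab}f_{ac}+f_{ba}f_{bc}+f_{ca}f_{cb}$ is $0$ if all three are tied and $1$ otherwise. Hence
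\[
1=3\,\EE f_{ab}f_{ac}+\EE(1-f_{ab}^2)(1-f_{ac}^2).
\]
Replacing each verdict by $h$ changes the right side by at most $C\delta$. In each race, the comparisons of $a$ with $b$ and with $c$ have correlation $1/3$, so a Fourier coefficient of degree $k$ is weighted by $3^{-k}$. Let $t=\PP(h=0)$, and let $W$ be the Fourier weight of $h$ in degrees three and above. The first term is at most $(1-t-W)+W/9$, and the second is at most $t^2+t(1-t)/3$. Therefore
\[
\tfrac89W+\tfrac23t(1-t)\le C\delta.
\]
If $t\ge1/2$, then $\PP(f\ne0)\le C\delta$. Otherwise $t\le C\delta$, and replacing the zeros of $h$ by ones gives a $\pm1$-valued function with Fourier weight at least $1-C\delta$ in degree one. By the theorem of Friedgut, Kalai and Naor (2002), such a function agrees with some $x_i$ or $-x_i$ outside a set of probability $C\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stablest}]
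It suffices to consider a subsequence along which $\rho m/\sqrt j\to\lambda<\infty$. By \eqref{eq:close}, $\|f-\tilde g\|\to0$ for each fixed $\eta$.

For centred $h\in L^2([0,1]^2)$ put $Z_h=n^{-1/2}\sum_ih(u_i,v_i)$. Pass to a further subsequence along which $(f,(Z_h))$ converges in finite-dimensional distributions to $(f^*,(Z_h^*))$. This is possible by a diagonal argument over a dense set of $h$, since $\|Z_h\|=\|h\|$. The $Z_h^*$ are jointly Gaussian, with the covariances of the functions $h$. As $\tau\to0$, the variable $f^*$ takes the values $\pm1$, and by neutrality it has mean zero. Call $h$ \emph{additive} if it has the form $h_1(u_i)+h_2(v_i)$.

\textbf{Step one:} The verdict is close to a comparison of two scores.

Let $\varphi(u)=\int\tilde g(u,v)\,dv$ and $P_a=(m-1)^{-1}\sum_{c\ne a}f_{ac}$. By \eqref{eq:close} and the law of large numbers, $P_a-\varphi(u)$ and $P_b-\varphi(v)$ tend to zero in $L^2$. Since the result is a weak order, $f=\sgn(P_a-P_b)$. Moreover, at most $s(m-1)$ athletes $c$ have $0<P_a-P_c\le s$, and likewise on the other side of $a$. So for every $s>0$,
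\begin{equation}\label{eq:scores}
\EE\big|f-\cl_1\big((\varphi(u)-\varphi(v))/s\big)\big|\le2s+o(1).
\end{equation}

\textbf{Step two:} $f^*$ is a function of the $Z_h^*$ with $h$ additive.

Fix a large integer $B$ and split $[0,1]$ into $B$ equal bins. Let $I$ be the box whose $i$th interval is the side of $v_i$ that contains $u_i$. Let $I'$ be obtained by intersecting each of these intervals with the bin of $u_i$. By \eqref{eq:box} and Claim~\ref{cl:grad}(c), applied to $\sqrt B\gamma$ in the second case, far enough along the sequence
\[
\EE|\nabla_I\tilde g|\le C(\lambda+1),\qquad\EE|\nabla_{I'}\tilde g|\le C(\lambda+1)/\sqrt B.
\]
Form a random box by taking each interval independently from $I$ with probability $1/B$, and from $I'$ otherwise. Let $T\tilde g$ be the average of $\tilde g$ over $u$ in this box, averaged again over the choice of box. The mean square of the gradient in \eqref{eq:poincare} over this choice is at most $|\nabla_I\tilde g|^2/B+|\nabla_{I'}\tilde g|^2$. Hence
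\begin{equation}\label{eq:T}
\|\tilde g-T\tilde g\|^2\le2\,\EE|\tilde g-T\tilde g|\le C(\lambda+1)/\sqrt B.
\end{equation}

The operator $T$ is the $n$th tensor power of $(1-1/B)\Pi'+\Pi_2/B$. Here both projections act on one race, and $\Pi'$ conditions on $v_i$, $x_i$ and the bin of $u_i$. In particular $0\le T\le1$. Decompose a function of $u_i$ orthogonally as $\psi=\psi_0+\psi_1+\psi_2$, where $\psi_0$ is constant, $\psi_1$ is centred and constant on bins, and $\psi_2$ has mean zero on each bin.

The projection $\Pi'$ fixes $\psi_0+\psi_1$. The function $\Pi'\psi_2$ vanishes unless $u_i$ and $v_i$ share a bin, so $\|\Pi'\psi_2\|^2\le\|\psi_2\|^2/B$. For centred $\psi$ we have $\|\Pi_0\psi\|^2=(\EE[\psi(u_i)(2u_i-1)])^2\le\|\psi\|^2/3$, and with \eqref{eq:corr} this gives $\|\Pi_2\psi\|^2\le\|\psi\|^2/2$. So on functions of $u_i$ the quadratic form of one factor of $T$ is at most
\[
\|\psi_0\|^2+\Big(1-\frac1{2B}\Big)\|\psi_1\|^2+\frac3{2B}\|\psi_2\|^2.
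\]

Let $\mathcal P$ be spanned by the functions that depend only on the bins of at most $B^2$ of the $u_i$. Inequalities between nonnegative forms survive tensor products. Thus every function $\psi(u)$ orthogonal to $\mathcal P$ has $\|T\psi\|^2\le\langle\psi,T\psi\rangle\le C\|\psi\|^2/B$. Let $Q$ be the projection of $\varphi$ on $\mathcal P$, and take $\psi=\varphi-Q$. Then
\[
\|\psi\|^2=\langle\tilde g,\psi\rangle\le\|\tilde g-T\tilde g\|+\|T\psi\|.
\]
By \eqref{eq:T}, $\limsup\|\varphi-Q\|$ tends to zero as $B\to\infty$.

By anonymity $Q$ is symmetric in the races. It is therefore a polynomial of degree at most $B^2$ in the $Z_h$, where $h$ runs over the centred indicators of $B-1$ of the bins of $u_i$. The moments of these variables converge to those of a nondegenerate Gaussian, and $\|Q\|\le1$. So the coefficients are bounded, and converge along a subsequence. Substituting $Q$ in \eqref{eq:scores}, we see that $f^*$ is arbitrarily close in $L^1$ to functions of the additive $Z_h^*$. This completes the step.

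\textbf{Step three:} The weighted area of the boundary is small.

Let $P_k$ be the orthonormal Legendre polynomials on $[0,1]$. Fix $d$, and let $e$ run over the $2d$ functions $P_k(u_i)$ and $P_k(v_i)$ with $1\le k\le d$. Write $Y=(Z_e)$, so that $Y^*$ is a standard Gaussian vector. In one race, associate with $e$ the direction
\[
\gamma^e(y)=\frac{\partial e}{\partial u_i}\,(\one_{y<u_i}-u_i)+\frac{\partial e}{\partial v_i}\,(\one_{y<v_i}-v_i).
\]
Its velocity field $V^e$ on the unit square is Lipschitz, and is tangent to the sides and to the diagonal. Also $V^e\cdot\nabla e'=\int\gamma^e\gamma^{e'}$. Let $A_{ee'}$ be the expectation of this quantity.

Legendre's equation reads $(y(1-y)P_k')'=-k(k+1)P_k$, and $\EE[P_k'(u_i)(\one_{y<u_i}-u_i)]=-P_k(y)$. It follows that $A$ is block diagonal, with the block
\[
\begin{pmatrix}k(k+1)&1\\1&k(k+1)\end{pmatrix}
\]
in degree $k$. Its least eigenvalue is $1$, with unit eigenvector $e_0=(P_1(u_i)-P_1(v_i))/\sqrt2$. All other eigenvalues are at least $3$. Integrating by parts against Legendre polynomials of all degrees gives
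\[
\dv V^e=-\sum_{e'}A_{ee'}e'+w_e,
\]
where $w_e$ is centred and orthogonal to every additive function.

For a smooth $\beta:\mathbb R^{2d}\to\mathbb R^{2d}$ that is bounded and has bounded derivatives, define
\[
\mathcal T(\beta)=\EE\big[f^*\,\big(\beta(Y^*)\cdot Y^*-\dv\beta(Y^*)\big)\big].
\]
We shall show that
\begin{equation}\label{eq:area}
\mathcal T(\beta)\le\sqrt{2\pi}\,\lambda\qquad\text{whenever }\beta\cdot A^{-1}\beta\le1\text{ everywhere}.
\end{equation}

By scaling we may assume that $\sup\beta\cdot A^{-1}\beta<1$. Put $\alpha=A^{-1}\beta$, and use in race $i$ the direction $\gamma_i=n^{-1/2}\sum_e\alpha_e(Y)\gamma^e$. Then $[\gamma]$ is bounded. Also $\|\gamma\|^2=\alpha\cdot A_n\alpha$, where $A_n$ is the average over the races of the matrices $(\int\gamma^e\gamma^{e'})$, and $A_n\to A$ in probability. The velocity field of $\gamma$ on $[0,1]^{2n}$ has divergence
\[
\Delta=-\beta(Y)\cdot Y+\sum_e\alpha_e(Y)Z_{w_e}+\sum_{e,e'}(A_n)_{ee'}\,\partial_{e'}\alpha_e(Y),
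\]
which is bounded in $L^2$.

Now multiply $\gamma$ by $1/\max\{1,\|\gamma\|\}$. This factor is locally equal to $1$ with probability tending to one. Its derivative along the field is bounded, because the derivatives of $Y$ and $A_n$ are. So the divergence changes by $o(1)$ in $L^1$. The new field is still tangent to the boundary of each region where $x$ is constant. Integration by parts on these regions and Claim~\ref{cl:grad}(c) give
\[
-\EE[\tilde g\Delta]+o(1)=\EE D_\gamma\tilde g\le(1+5\eta)\big(\sqrt{\pi/2}+o(1)\big)\frac{2\rho m}{\sqrt j}.
\]
By step two, the centred Gaussians $Z_{w_e}^*$ are independent of $(f^*,Y^*)$. So the left side tends to $\mathcal T(\beta)$. Letting $\eta\to0$ proves \eqref{eq:area}.

\textbf{Step four:} Isoperimetry.

Let $\mathcal I=\Phi'\circ\Phi^{-1}$. Bobkov (1997) proves that $\mathcal I(\EE h)\le\EE\sqrt{\mathcal I(h)^2+|\nabla h|^2}$ for smooth $h:\mathbb R^{2d}\to[0,1]$ under the standard Gaussian measure. Let $h_d=(1+\EE[f^*\mid Y^*])/2$. Its Ornstein--Uhlenbeck smoothings have $\EE|\nabla h|\le\frac12\sup_{|\beta|\le1}\mathcal T(\beta)$. Applying the inequality to them and removing the smoothing, we get
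\[
\frac1{\sqrt{2\pi}}\le\EE\,\mathcal I(h_d)+\frac12\sup_{|\beta|\le1}\mathcal T(\beta).
\]
By step two and martingale convergence, $h_d\to(1+f^*)/2$ as $d\to\infty$, so $\EE\,\mathcal I(h_d)\to0$. Thus the supremum of $\mathcal T(\beta)$ over all $d$ and all $|\beta|\le1$ is at least $M=\sqrt{2/\pi}$. Since the eigenvalues of $A$ are at least $1$, \eqref{eq:area} gives $M\le\sqrt{2\pi}\lambda$. That is, $\lambda\ge1/\pi$.

\textbf{Step five:} The case of equality.

Suppose $\lambda=1/\pi$, so that the bound in \eqref{eq:area} is $M$. Take $|\beta|\le1$ with $\mathcal T(\beta)\ge M-\delta$. Split it as $\beta_0+\beta_1$, with $\beta_0$ parallel and $\beta_1$ orthogonal to $e_0$. The field $\beta_0+\sqrt3\beta_1$ is admissible in \eqref{eq:area}. Hence $\mathcal T(\beta_1)\le2\delta$, and so $\mathcal T(\beta_0)\ge M-3\delta$.

For any field $\beta_2$ orthogonal to $e_0$ with $|\beta_2|\le1$, the field $(\beta_0+s\beta_2)/\sqrt{1+s^2}$ is admissible too. So $M-3\delta+s\mathcal T(\beta_2)\le M\sqrt{1+s^2}$. Letting $\delta\to0$, and then $s\to0$ from both sides, we find that $\mathcal T(\beta_2)=0$.

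Thus every $h_d$ has zero weak derivative in all directions orthogonal to $e_0$, and $f^*$ is a function of $Z_{e_0}^*$ alone. The set $\{f^*=1\}$ is then a subset of the Gaussian line with measure $1/2$ and the least possible perimeter. Such a set is a half-line (Carlen and Kerce, 2001), so $f^*=\sgn Z_{e_0}^*$ or $f^*=-\sgn Z_{e_0}^*$.

Finally, the Borda lead of $a$ over $b$, divided by $N\sqrt n$, differs from $n^{-1/2}\sum_i(u_i-v_i)=Z_{e_0}/\sqrt6$ by $O(m^{-1/2})$ in $L^2$. So along our subsequence $f$ agrees with Borda, or with its inverse, with probability tending to one. Every subsequence has such a further subsequence, which proves the theorem.
\end{proof}

\subsection*{The upper bounds}

\begin{proof}[Proof of Proposition~\ref{prop:borda}]
The lead of $a$ over $b$ in one race takes any given value with probability at most $1/m$, so $\tau\le1/m$. Put $k=m-j$. We may assume $k\ge3$, as otherwise $m$ is bounded. Let $S$ and $S'=\sum_iS_i'$ be the Borda leads of $a$ before and after the deletion.

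The characteristic function of $S_i'$ is $(kD^2-1)/(k-1)$, where $D$ is the modulus of the characteristic function of the uniform law on $\{1,\dots,k\}$. Its absolute value is at most $\max\{D^2,1/(k-1)\}$. Mattner and Roos (2008) show that a sum of $\ell\ne2$ independent copies of this uniform law has all atoms below $\sqrt{6/(\pi(k^2-1)\ell)}$. Taking $\ell=2n$, Fourier inversion gives
\begin{equation}\label{eq:atom}
\max_y\PP(S'=y)\le\sqrt{\frac3{\pi n(k^2-1)}}+(k-1)^{-n}.
\end{equation}

Condition on the reduced profile. In race $i$, the number of deleted athletes between $a$ and $b$ is beta-binomial with $j$ trials and parameters $|S_i'|$ and $k+1-|S_i'|$. Hence $S=\frac{m+1}{k+1}S'+E$, where $E$ is a sum of $n$ independent centred terms. With $z_i=|S_i'|/(k+1)$, the $i$th term has variance $jz_i(1-z_i)(m+1)/(k+2)\le j/2$ and fourth moment at most $Cj^2$. Thus
\[
\rho\le\PP(S'=0)+\sum_{y\ne0}\PP\big(S'=y,\ E\sgn y\le-|y|\big).
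\]
By \eqref{eq:atom} and Chebyshev's inequality, the term for $y$ is at most $C\min\{1,nj/y^2\}/(m\sqrt n)$. Summing gives $\rho\le C\sqrt j/m$. The terms with $|y|>K\sqrt{nj}$ contribute at most $C\sqrt j/(Km)$.

Now let $n\to\infty$ and $j/m\to0$. Split the races into two halves. Each half contributes $(1/12+o(1))nj$ to the conditional variance of $E$, except with probability $o(1)$. By \eqref{eq:atom} for the other half, this exception occurs together with $S'=y$ with probability $o(1/(m\sqrt n))$, uniformly in $y$. Outside it, the central limit theorem applies to $E$ with variance $nj/6$. Summing over $|y|\le K\sqrt{nj}$ and then letting $K\to\infty$,
\[
\rho\le(1+o(1))\sqrt{\frac3{\pi nm^2}}\int_{-\infty}^\infty\Phi\Big(\frac{-|y|}{\sqrt{nj/6}}\Big)dy=(1+o(1))\frac{\sqrt j}{\pi m}.\qedhere
\]
\end{proof}

For the head-to-head rules, put $s=\kappa\sqrt L$ and $t_0=\lceil n/2+s\sqrt n\rceil$. Let $q_i=1-u_i$. Given $q$, each $w(c,a)$ with $c\ne b$ is distributed as a sum $W$ of independent Bernoulli variables with parameters $q_i$. Denote its mean by $\bar q$ and its variance by $\sigma^2$, and let $\mu_t=\PP(W\ge t\mid q)$. We add a superscript $a$ or $b$ when both athletes are in play.

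Call $q$ \emph{typical} if $|\bar q-n/2|\le s\sqrt n/2$ and $\sigma^2\ge n/9$. By Hoeffding's inequality this fails with probability at most $C/s$. Kolmogorov's lower bound (Ledoux and Talagrand, 1991, lemma~8.1) states that $\PP(W-\bar q>y\sigma)\ge e^{-y^2}$ for $C\le y\le c\sigma$. Use it with $y=6s$, and use Hoeffding's inequality for the other direction. Choosing $\kappa$ small and then $L_0$ large, we obtain
\begin{equation}\label{eq:typical}
m^{-1/2}\le\mu_{t_0}\le1/2\qquad\text{for typical }q.
\end{equation}
Let $\partial=\sum_iq_i(1-q_i)\,\partial/\partial q_i$, a derivative along which $a$ gets worse in every race.

\begin{claim}\label{cl:flow}
Let $t_0\le t\le n$. If $\Theta(q)$ is Lipschitz, $|\Theta|\le1$ and $\partial\Theta\ge\xi\,\partial\mu_t$ for some function $\xi\ge0$, then $\EE[\xi\mu_t(1-\mu_t)]\le C/s$.
\end{claim}

\begin{proof}
Put $t'=t-1/2$ and $R^2=(\bar q-t')^2+\sigma^2$. This is the second moment of $W-t'$, so $R\ge1/2$. The fourth moment is at most $CR^4$, so H\"older's inequality gives $\EE[|W-t'|\mid q]\ge cR$. Therefore, with moments taken given $q$,
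\[
\partial\mu_t=\Cov(\one_{W\ge t},W)=\mu_t(1-\mu_t)\big(\EE[W\mid W\ge t]-\EE[W\mid W<t]\big)\ge c\mu_t(1-\mu_t)R.
\]
Integration by parts gives $\EE\,\partial h=\EE[h\,(2\bar q-n)]$ for Lipschitz $h$, and direct differentiation gives $|\partial R|\le2\sigma^2$. Taking $h=\Theta/R$,
\[
c\,\EE[\xi\mu_t(1-\mu_t)]\le\EE\frac{\partial\Theta}R\le\EE\Big[\frac{|2\bar q-n|}R+\frac{2\sigma^2}{R^2}\Big].
\]
Where $\bar q\le n/2+s\sqrt n/4$ we have $R\ge s\sqrt n/4$, so this event contributes at most $C/s$. Its complement has probability at most $e^{-s^2/8}$. There the integrand is at most $3|2\bar q-n|/\sqrt n+2$ if $\sigma^2\ge n/9$. It is always at most $2n+2$, and $\PP(\sigma^2<n/9)\le e^{-cn}$. By the Cauchy--Schwarz inequality the complement contributes at most $Ce^{-s^2/16}+Cne^{-cn}\le C/s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Delete the athletes one at a time. Each intermediate profile is uniformly random and has at least $m/2$ athletes. So it suffices to bound $\tau$ by $C/s$, and the effect of one deletion by $C/(ms)$. We do this for a field of $m$ athletes; the other sizes are treated in the same way.

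\textbf{Case one: the supermajority rule.}

Write $\mu=\mu_{t_0}$. For $c\ne a,b$ let $\xi_c=\one_{c\text{ routs }a}-\one_{c\text{ routs }b}$. Given $(u,v)$ these are independent and identically distributed. The scores of $a$ and $b$ differ by $\sum_c\xi_c$ plus a term in $\{-1,0,1\}$ from their own contest. Let $Q(u,v)$ be the conditional probability that $|\sum_{c\ge2}\xi_c|\le2$. Then $\tau\le\EE Q$, and deleting athlete $1$ changes the verdict with probability at most $\EE[Q\,\PP(\xi_1\ne0\mid u,v)]$.

Fix $v$ and let $\Theta=\EE[\cl_3(\sum_c\xi_c)\mid u,v]$. As $a$ gets worse, no $\xi_c$ decreases, and each increases by one at rate $\partial\mu^a$. If the other terms sum to at most $2$ in absolute value, such an increase raises $\cl_3$ by one. Hence $\partial\Theta\ge NQ\,\partial\mu^a$, and Claim~\ref{cl:flow} gives
\begin{equation}\label{eq:Q}
\EE[NQ\,\mu^a(1-\mu^a)]\le C/s.
\end{equation}
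The same holds for $b$. By \eqref{eq:typical}, $N\mu^a(1-\mu^a)\ge1$ for typical $q$, so $\tau\le C/s$.

If $|\mu^a-\mu^b|>1/2$, then $Q\le Ce^{-cm}$. Otherwise we use $\PP(\xi_1=1\mid u,v)\le\min\{\mu^a,1-\mu^b\}$ and its mirror image to get
\[
\PP(\xi_1\ne0\mid u,v)\le8\mu^a(1-\mu^a)+8\mu^b(1-\mu^b).
\]
By \eqref{eq:Q}, one deletion changes the verdict with probability at most $C/(ms)$.

\textbf{Case two: minimax.}

Let $\mathcal G$ be the event that $w(a,b),w(b,a)<t_0$, and that the following hold for both $a$ and $b$:
\begin{itemize}
\item the two largest values of $w(c,\cdot)$ over the $N$ other athletes lie in $[t_0,0.6n]$;
\item at least $0.7n$ of the $q_i$ are at least $1/4$.
\end{itemize}
By \eqref{eq:typical}, Hoeffding's inequality and $n\ge100\ln m$, the event $\mathcal G$ fails with probability at most $C/s$. A deletion can change the verdict only if it removes the unique worst opponent of $a$ or of $b$. So at most two athletes are spoilers at any profile, and the complement of $\mathcal G$ contributes at most $C/s$ to their expected number.

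The second condition in $\mathcal G$ implies, for $t\le0.6n$ and given $q$,
\[
(t+1)\PP(W=t+1)=\EE\Big[\one_{W=t}\sum_{i\text{ not lost}}\frac{q_i}{1-q_i}\Big]\ge\frac n{30}\PP(W=t),
\]
where the sum is over the races whose Bernoulli variable is zero. Hence $\mu_t\le31\mu_{t+1}$.

Let $M_a^c$ and $M_b^c$ be the largest values of $w(\cdot,a)$ and $w(\cdot,b)$ over athletes other than $a,b,c$. Let $E_c$ be the event $M_a^c\le M_b^c\le w(c,a)$. On $\mathcal G$, if deleting $c$ changes the verdict, then $E_c$ or its mirror image occurs. Likewise, if $a$ and $b$ are tied, then $E_c$ or its mirror image occurs for some $c$: take distinct worst opponents of $a$ and $b$ if there are any, and their common worst opponent otherwise. So it remains to show that $\sum_c\PP(E_c\cap\mathcal G)\le C/s$.

Put $y_t=N\mu_t$. If $E_c$ occurs with $M_b^c=t$, then $w(c,a)\ge t$, some other athlete $c'$ has $w(c',b)=t$, and none of the remaining $N-2$ exceeds $t$ against $a$ or $b$. Given $(u,v)$ satisfying the second condition in $\mathcal G$, the sum of these probabilities over $c$ is at most
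\[
y_t^a\,(y_t^b-y_{t+1}^b)\,\big(1-\max\{\mu_{t+1}^a,\mu_{t+1}^b\}\big)^{N-2}\le y_t^ae^{-y_t^a/100}\cdot(y_t^b-y_{t+1}^b)e^{-y_t^b/100}.
\]
The two factors on the right are independent. Claim~\ref{cl:flow} with $\Theta=-e^{-y_t/100}$ shows that the first has expectation at most $C/s$ for every $t\ge t_0$; the event $\mu_t>1/2$ adds only $Ne^{-N/200}$. The second factor, summed over $t$, is at most $\int_0^\infty e^{-y/100}dy=100$. This gives the required bound.
\end{proof}

\section*{References}
\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em}
\item Arrow, K.~J. (1950). A difficulty in the concept of social welfare. \emph{Journal of Political Economy}, 58.
\item Bobkov, S.~G. (1997). An isoperimetric inequality on the discrete cube, and an elementary proof of the isoperimetric inequality in Gauss space. \emph{Annals of Probability}, 25.
\item Bobkov, S.~G. and Houdr\'e, C. (1997). Isoperimetric constants for product probability measures. \emph{Annals of Probability}, 25.
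\item Carlen, E.~A. and Kerce, C. (2001). On the cases of equality in Bobkov's inequality and Gaussian rearrangement. \emph{Calculus of Variations and Partial Differential Equations}, 13.
\item Dougherty, K.~L. and Heckelman, J.~C. (2020). The probability of violating Arrow's conditions. \emph{European Journal of Political Economy}, 65.
\item Efron, B. and Stein, C. (1981). The jackknife estimate of variance. \emph{Annals of Statistics}, 9.
\item Fishburn, P.~C. (1981). Inverted orders for monotone scoring rules. \emph{Discrete Applied Mathematics}, 3.
\item Friedgut, E., Kalai, G., Keller, N. and Nisan, N. (2011). A quantitative version of the Gibbard--Satterthwaite theorem for three alternatives. \emph{SIAM Journal on Computing}, 40.
\item Friedgut, E., Kalai, G. and Naor, A. (2002). Boolean functions whose Fourier transform is concentrated on the first two levels. \emph{Advances in Applied Mathematics}, 29.
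\item Gehrlein, W.~V., Gopinath, B., Lagarias, J.~C. and Fishburn, P.~C. (1982). Optimal pairs of score vectors for positional scoring rules. \emph{Applied Mathematics and Optimization}, 8.
\item Heilman, S. (2022). Noise stability of ranked choice voting. arXiv:2209.11183.
\item Kalai, G. (2002). A Fourier-theoretic perspective on the Condorcet paradox and Arrow's theorem. \emph{Advances in Applied Mathematics}, 29.
\item Keller, N. (2012). A tight quantitative version of Arrow's impossibility theorem. \emph{Journal of the European Mathematical Society}, 14.
\item Kondratev, A.~Y., Ianovski, E. and Nesterov, A.~S. (2024). How should we score athletes and candidates: geometric scoring rules. \emph{Operations Research}, 72. arXiv:1907.05082.
\item Kramer, G.~H. (1977). A dynamical model of political equilibrium. \emph{Journal of Economic Theory}, 16.
\item Ledoux, M. and Talagrand, M. (1991). \emph{Probability in Banach Spaces}. Springer.
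\item Mattner, L. and Roos, B. (2008). Maximal probabilities of convolution powers of discrete uniform distributions. \emph{Statistics and Probability Letters}, 78.
\item Mossel, E. (2012). A quantitative Arrow theorem. \emph{Probability Theory and Related Fields}, 154.
\item Mossel, E., O'Donnell, R. and Oleszkiewicz, K. (2010). Noise stability of functions with low influences: invariance and optimality. \emph{Annals of Mathematics}, 171.
\item Sana, S., Brous, D., Wells, M.~T. and Duchin, M. (2025). Quantitative relaxations of Arrow's axioms. arXiv:2506.12961.
\item Simpson, P.~B. (1969). On defining areas of voter choice. \emph{Quarterly Journal of Economics}, 83.
\item Wilson, R. (1972). Social choice theory without the Pareto principle. \emph{Journal of Economic Theory}, 5.
\item Witsenhausen, H.~S. (1975). On sequences of pairs of dependent random variables. \emph{SIAM Journal on Applied Mathematics}, 28.
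\end{list}

\end{document}
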